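\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\edges}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[The inverse problem for a star graph of Krein strings]{An elementary solution of the inverse spectral problem for a star graph of Krein strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Eckhardt proved that a star graph of Krein strings with trace class resolvent is determined by its spectrum, the spectra of its edges and a family of coupling matrices, and he described all data that occur.
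 We give a short self-contained proof of this theorem, which assumes no inverse spectral result for single strings and uses no de Branges spaces.
 Uniqueness is obtained by comparing two strings at one and the same point, with the help of Bessel's inequality and an estimate for Fourier series.
\end{abstract}

\maketitle

\section{Introduction}

The frequencies of a string with mass distribution $\omega$ are governed by the equation
\begin{align}\label{eqnString}
 -f'' = z f\,\omega.
\end{align}
The problem of recovering $\omega$ from spectral data goes back to Krein; see \cite{dymc,kakr}.
For finitely many point masses it is solved by the continued fractions of Stieltjes, and existence in general follows by compactness.
The deep part is uniqueness. For an arbitrary measure $\omega$, it is usually derived from de Branges' ordering theorem for Hilbert spaces of entire functions \cite[Theorem~35]{dB}; see \cite{ro} for a streamlined account.

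When several strings are joined to a star, natural data are the spectrum of the star and the Dirichlet spectra of its edges.
Boyko and Pivovarchik \cite{bopi} and Pivovarchik, Rozhenko and Tretter \cite{prt} treated finitely many point masses.
Eckhardt \cite[Theorem~4.1]{Star} added coupling matrices to the data and solved the problem for all measures with trace class resolvent.
His proof is a reduction to the inverse theorem for singular strings in \cite{Two}, which rests on a variant of the ordering theorem.
The later approaches to single strings through canonical systems \cite{eako} and through a coupling problem for entire functions \cite{Coupling} depend on de Branges' theory as well.

Our aim is to prove Eckhardt's theorem in full, including everything that is needed about single strings.
The main simplification concerns uniqueness.
Let two strings have the same Weyl function, and let $u_\mu$ and $\tilde u_\mu$ be their normalized eigenfunctions.
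For each point $x$ in the support of either measure, we write down two entire functions with
\begin{align*}
 E_1(0) = E_2(0) \geq \frac12 \sum_\mu \frac{(u_\mu(x)-\tilde u_\mu(x))^2}{\mu}.
\end{align*}
A growth estimate shows that one of them vanishes identically. It does not matter which one, since in both cases the eigenfunctions agree at $x$.
Thus there are no chains of spaces to construct, order and match.
We also do without the theory of strings with two singular ends, high energy asymptotics, and the identification of characteristic functions with Fredholm determinants, all of which enter the proof in \cite{Star}.

Several ideas are borrowed.
The splitting of residues among the edges is that of \cite{bopi,Star,prt}, and the existence proof follows the classical approximation scheme, as in \cite{Two}.
Cross products of solutions of two equations appear in Bennewitz' proof of the Borg--Marchenko theorem \cite{be}.
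Producing two entire functions of which one must vanish is the device behind the ordering theorem; compare also \cite{bbw}.
Our Lemma~\ref{lemTwo} is a version for order one half of the theorem of Heins \cite{he}, also called de Branges' lemma (see \cite{ku}). Its proof keeps Carleman's quadratic means over circles but replaces his differential inequality by Parseval's identity.
Working at a fixed point $x$ with a normalization at $z=0$ is the viewpoint of \cite{Coupling}.

Sections~\ref{secGraph} and~\ref{secWeyl} contain the setting and the standard direct theory.
Uniqueness and existence on one edge are proved in Sections~\ref{secUniq} and~\ref{secExist}, and the theorem is stated and deduced in Section~\ref{secIP}.

We record two textbook facts for later use.
If $-f''=\alpha$ and $-g''=\beta$ for finite complex measures $\alpha$, $\beta$ on $(0,l)$, then integration by parts gives the Lagrange identity
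\begin{align}\label{eqnLagrange}
 \bigl[fg'-f'g\bigr]_{0+}^{l-} = \int g\,d\alpha - \int f\,d\beta.
\end{align}
A Herglotz--Nevanlinna function is an analytic map of the open upper half-plane into itself or a real constant.
Suppose that such a function $F$ is meromorphic in $\C$, real on the real axis and regular at zero. Then its Herglotz representation reads
\begin{align}\label{eqnHN}
 F(z) = F(0) + bz + \sum_\mu \frac{\alpha_\mu z}{\mu(\mu-z)}, \qquad b\geq0,\quad \alpha_\mu>0,\quad \sum_\mu \frac{\alpha_\mu}{\mu^2}<\infty,
\end{align}
where $\mu$ runs through the poles, which are real and simple \cite[Chapter~VII]{le}.
Unless $F\equiv0$, the function $-1/F$ is again Herglotz--Nevanlinna, and the zeros of $F$ are real and simple too.

\section{Strings on a star graph}\label{secGraph}

We work in the setting of \cite{Star}.
The graph $\G$ consists of a central vertex $c$ and a finite set $\edges$ of edges.
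The edge $e$ is identified with a bounded interval $I_e=(0,l_e)$, attached to $c$ at zero, and a subscript $e$ denotes restriction to $I_e$.
We put $1/L=\sum_{e} 1/l_e$.
A {\em string of length $l$} is a non-negative Borel measure $\omega$ on $(0,l)$ with
\begin{align}\label{eqnGrowth}
 \int (l-x)\,d\omega(x)<\infty.
\end{align}
The class $\M(\G)$ consists of the non-negative Borel measures $\omega$ on $\G$ such that $\omega(\{c\})$ is finite and each $\omega_e$ is a string of length $l_e$.

A function $f$ solves $-f''=g\,\omega$ on the edge $e$ if $f_e$ is locally absolutely continuous and, for some constant $f_e'(0)$,
\begin{align}\label{eqnEdge}
 f_e'(x) + \int_{(0,x)} g_e\,d\omega_e = f_e'(0)
\end{align}
almost everywhere. We choose $f_e'$ so that this holds everywhere.
The function $f$ solves the equation on $\G$ if it does so on each edge, is continuous at $c$ and satisfies
\begin{align}\label{eqnKirchhoff}
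 \omega(\{c\})g(c) + \sum_{e\in\edges} f_e'(0) = 0.
\end{align}
Let $H_0^1(\G)$ be the Hilbert space of continuous functions on $\G$ that belong to $H^1$ on each edge and tend to zero at the outer vertices, with $\|f\|^2=\sum_e\int|f_e'|^2dx$.
The linear relation $S$ consists of all pairs $(f,g)$ in $H_0^1(\G)$ with $-f''=g\,\omega$ on $\G$.
Likewise, $S_e$ consists of all pairs in $H_0^1(I_e)$ with $-f''=g\,\omega$ on $e$.

\begin{proposition}\label{propDiscrete}
 The spectra of $S$ and $S_e$ are discrete sets of positive eigenvalues.
 The embedding $J_e\colon H_0^1(I_e)\to L^2(\omega_e)$ is compact, $S_e^{-1}=J_e^\ast J_e$, and the eigenfunctions of $S_e$ are complete in $L^2(\omega_e)$.
\end{proposition}

\begin{proof}
 Evaluation at $x\in I_e$ has norm at most $\sqrt{l_e-x}$ on $H_0^1(\G)$, so the embedding $J\colon H_0^1(\G)\to L^2(\omega)$ is Hilbert--Schmidt by~\eqref{eqnGrowth}.
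 If $f$, $g$, $h\in H_0^1(\G)$ and $h$ vanishes near the outer vertices, then by Fubini's theorem $\spr{f-J^\ast Jg}{h}$ equals
 \begin{align*}
  \sum_{e\in\edges}\int_0^{l_e}\biggl(f_e'(x)+\int_{(0,x)}g_e\,d\omega_e\biggr)\overline{h_e'(x)}\,dx - \omega(\{c\})g(c)\overline{h(c)}.
 \end{align*}
 This is zero for all such $h$ exactly when~\eqref{eqnEdge} and~\eqref{eqnKirchhoff} hold.
 These $h$ are dense, so $S^{-1}=J^\ast J$, and in the same way $S_e^{-1}=J_e^\ast J_e$.
 Both operators are compact and non-negative.
 The eigenfunctions of $S_e$ span $(\ker J_e)^\perp$ and $J_e$ has dense range, which gives the last claim.
\end{proof}

\section{Weyl functions and coupling matrices}\label{secWeyl}

We first consider a single edge and drop the subscript $e$, writing $\tau$ for $\sigma(S_e)$.
Equation~\eqref{eqnString} is equivalent to
\begin{align}\label{eqnVolterra}
 f(x) = f(0)+f'(0)x - z\int_{(0,x)}(x-y)f(y)\,d\omega(y),
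\end{align}
which is uniquely solved by iteration.
Let $\theta(z,\cdot\,)$ and $s(z,\cdot\,)$ be the solutions with $(f(0),f'(0))$ equal to $(1,0)$ and $(0,1)$.
The $n$-th term of the iteration is an integral over the set $0<y_1<\dots<y_n<x$. This set has product measure at most $\omega((0,x))^n/n!$, and on it $(y_2-y_1)\cdots(x-y_n)\leq (x/n)^n\leq x^n/n!$.
Hence both solutions are entire in $z$ and
\begin{align}\label{eqnOrder}
 |\theta(z,x)|+|s(z,x)| \leq (1+x)\exp\Bigl(2\sqrt{|z|\,x\,\omega((0,x))}\Bigr), \quad x\in(0,l).
\end{align}

At the other end, we set $\phi(z,x)=(1-x/l)\chi(z,x)$, where
\begin{align}\label{eqnChi}
 \chi(z,x) = 1 - z\int_{(x,l)}\frac{y-x}{l-x}\,\chi(z,y)\,(l-y)\,d\omega(y), \quad x\in[0,l).
\end{align}
The fraction lies between zero and one, so by~\eqref{eqnGrowth} the iteration converges uniformly in $x$ and locally uniformly in $z$.
Thus $\phi$ solves~\eqref{eqnString}, both $\phi$ and $\phi'$ are entire in $z$, and
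\begin{align*}
 \phi(z,x)\sim 1-\frac xl, \qquad \phi'(z,x)\to-\frac1l, \qquad x\to l.
\end{align*}
Every solution $f$ that tends to zero at $l$ is a multiple of $\phi$.
Indeed, if the constant $w=\phi f'-\phi'f$ were not zero, then $f'(x)\sim wl/(l-x)$ and $f$ would be unbounded.
In particular, $\tau$ is the set of zeros of $\phi(\,\cdot\,,0)$.
For $z\notin\tau$ we define the {\em Weyl function} and the Weyl solution by
\begin{align}\label{eqnWeyl}
 m(z) = \frac{\phi'(z,0)}{\phi(z,0)}, \qquad \psi(z,x) = \frac{\phi(z,x)}{\phi(z,0)} = \theta(z,x)+m(z)s(z,x).
\end{align}
For $\mu\in\tau$, let $a_\mu>0$ be such that $u_\mu=\sqrt{a_\mu}\,s(\mu,\cdot\,)$ has norm one in $L^2(\omega)$.
By Proposition~\ref{propDiscrete}, the $u_\mu$ form an orthonormal basis of $L^2(\omega)$, and the $u_\mu/\sqrt\mu$ form an orthonormal basis of $(\ker J)^\perp$ in $H_0^1(0,l)$.

\begin{proposition}\label{propExpand}
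 For $z\notin\tau$ and $x\in(0,l)$ we have
 \begin{align}
  m(z) & = -\frac1l+\sum_{\mu\in\tau}\frac{a_\mu z}{\mu(\mu-z)}, \label{eqnM}\\
  s(z,x)\psi(z,x) & = \gamma(x)+\sum_{\mu\in\tau}\frac{u_\mu(x)^2}{\mu-z}, \label{eqnGreen}
 \end{align}
 where $\gamma(x)\geq0$, and $\gamma(x)=0$ if $x\in\supp(\omega)$.
\end{proposition}

\begin{proof}
 The Lagrange identity gives
 \begin{align}\label{eqnCoeff}
  \int\psi(z,\cdot\,)u_\mu\,d\omega = \frac{\sqrt{a_\mu}}{\mu-z}, \qquad m(z)+\frac1l = z\int\psi(z,\cdot\,)\psi(0,\cdot\,)\,d\omega,
 \end{align}
 so~\eqref{eqnM} is Parseval's identity.
 The function $G_z(y)=s(z,\min(x,y))\psi(z,\max(x,y))$ vanishes at both ends and satisfies $-G_z''=zG_z\,\omega+\delta_x$. Therefore
 \begin{align*}
  \int G_zu_\mu\,d\omega = \frac{u_\mu(x)}{\mu-z}, \qquad G_z(x)-G_0(x) = z\int G_zG_0\,d\omega = \sum_{\mu\in\tau}\frac{u_\mu(x)^2z}{\mu(\mu-z)}.
 \end{align*}
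 Since $\spr{h}{G_0}=h(x)$ for $h\in H_0^1(0,l)$, the number $\gamma(x)=G_0(x)-\sum_\mu u_\mu(x)^2/\mu$ is the squared norm of the projection of $G_0$ onto $\ker J$.
 This proves~\eqref{eqnGreen} with $\gamma(x)\geq0$.
 If $x\in\supp(\omega)$, then all functions in $\ker J$ vanish at $x$, and the projection is zero.
\end{proof}

We return to the graph and restore the subscripts. Put
\begin{align}\label{eqnBigM}
 M(z) = \omega(\{c\})z+\sum_{e\in\edges}m_e(z), \qquad \edges_\lambda=\{e\in\edges \,|\, \lambda\in\sigma(S_e)\}.
\end{align}
By~\eqref{eqnM}, $M$ is a Herglotz--Nevanlinna function with $M(0)=-1/L$, whose poles are the points of $\bigcup_e\sigma(S_e)$.
For $\lambda\in\sigma(S)$ with $\edges_\lambda\neq\emptyset$, the {\em coupling matrix} of \cite{Star} has the entries
\begin{align*}
 \Gamma_{\lambda,ed} = \frac{\|\phi_e(\lambda,\cdot\,)\|^2_{H_0^1(I_e)}}{\|\phi_d(\lambda,\cdot\,)\|^2_{H_0^1(I_d)}}\,\frac{\dot\phi_d(\lambda,0)^2}{\dot\phi_e(\lambda,0)^2}, \quad e,\,d\in\edges_\lambda,
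\end{align*}
where the dot is the derivative in $z$.

\begin{proposition}\label{propData}
 A number $\lambda$ belongs to $\sigma(S)$ if and only if $M(\lambda)=0$ or $|\edges_\lambda|\geq2$.
 The coupling matrices are given by $\Gamma_{\lambda,ed}=a_{\lambda,e}/a_{\lambda,d}$.
\end{proposition}

\begin{proof}
 An eigenfunction $f$ is a multiple of $\phi_e(\lambda,\cdot\,)$ on each edge.
 If $\edges_\lambda$ is empty, then $f_e=f(c)\psi_e(\lambda,\cdot\,)$ and~\eqref{eqnKirchhoff} becomes $f(c)M(\lambda)=0$.
 Otherwise $f(c)=0$, so that $f$ vanishes on the edges outside $\edges_\lambda$. The slopes $f_e'(0)$, $e\in\edges_\lambda$, are then subject only to having sum zero, which allows $f\neq0$ exactly when $|\edges_\lambda|\geq2$.

 For $e\in\edges_\lambda$ we have $\phi_e(\lambda,\cdot\,)=\phi_e'(\lambda,0)s_e(\lambda,\cdot\,)$. Taking residues in~\eqref{eqnM} gives $0\neq\phi_e'(\lambda,0)=-a_{\lambda,e}\dot\phi_e(\lambda,0)$. Hence
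 \begin{equation*}
  \|\phi_e(\lambda,\cdot\,)\|^2_{H_0^1(I_e)} = \phi_e'(\lambda,0)^2\frac{\lambda}{a_{\lambda,e}} = \lambda\,a_{\lambda,e}\,\dot\phi_e(\lambda,0)^2. \qedhere
 \end{equation*}
\end{proof}

\section{Uniqueness on an edge}\label{secUniq}

The following lemma says that two slowly growing entire functions cannot take turns in being small.

\begin{lemma}\label{lemTwo}
 Let $E_1$, $E_2$ be entire functions and $C>0$. Suppose that for every real $t\notin\pi\Z$,
 \begin{enumerate}
  \item $|E_j(r\E^{\I t})|\leq C\E^{C\sqrt r}/|\sin t|$ for all $r>0$ and $j=1,2$;
  \item $\min\bigl(|E_1(r\E^{\I t})|,|E_2(r\E^{\I t})|\bigr)\to0$ as $r\to\infty$.
 \end{enumerate}
 Then $E_1$ or $E_2$ vanishes identically.
\end{lemma}

\begin{proof}
 We give the circle total measure one and write $T(f)=\sum_{|n|\geq2}|\hat f(n)|^2$ for $f\in L^2$.
 There is a $\delta\in(0,1/2)$ such that $T(f)\geq2\delta$ whenever $f$ has norm one and vanishes on a set of measure at least $1/4$.
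 Otherwise a sequence of such functions $f_k$, vanishing on sets $Z_k$, would converge in norm to a trigonometric polynomial $p\neq0$, so that $\int_{Z_k}|p|^2\to0$.
 But $p$ has finitely many zeros, so for some $\varepsilon>0$ we have $|p|\geq\varepsilon$ outside a set of measure $1/8$. These integrals are therefore at least $\varepsilon^2/8$.

 Suppose that neither function vanishes identically. After multiplying by a constant, we may assume that both have maximum modulus greater than one on the unit circle.
 Let $N_j(r)$ be the $L^2$ norm of $t\mapsto\log^+|E_j(r\E^{\I t})|$.
 For $r\geq1$, it is positive by the maximum principle and $O(\sqrt r)$ by~(i).
 Thus $N(r)=N_1(r)N_2(r)$ is positive and $O(r)$.

 Consider the unit vectors $f_j(t)=\log^+|E_j(r\E^{\I t})|/N_j(r)$ and the sets $X_j=\{f_j\neq0\}$.
 By~(ii) and dominated convergence, $|X_1\cap X_2|\to0$ as $r\to\infty$. Hence $|X_1|+|X_2|\leq1+\delta$ for all large $r$, and one of the two sets has measure at most $3/4$.
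 Since $\hat f_j(0)^2\leq|X_j|$ by the Cauchy--Schwarz inequality, we get
 \begin{align}\label{eqnModes}
  \hat f_1(0)^2+\hat f_2(0)^2\leq1+\delta, \qquad T(f_1)+T(f_2)\geq2\delta.
 \end{align}
 The non-negative subharmonic function $\log^+|E_j|$ is bounded in the disk $|z|<r$ by its Poisson integral.
 For $0<q<1$, Parseval's identity therefore gives
 \begin{align*}
  \frac{N_j(qr)^2}{N_j(r)^2} \leq \sum_{n\in\Z}q^{2|n|}|\hat f_j(n)|^2 \leq q^2+(1-q^2)\bigl(\hat f_j(0)^2-q^2T(f_j)\bigr).
 \end{align*}
 We bound the geometric mean of the two left-hand sides by their arithmetic mean and use~\eqref{eqnModes}. For all large $r$, this yields
 \begin{align*}
  \frac{N(qr)}{N(r)} \leq \beta(q) := q^2+\frac{1-q^2}{2}\,(1+\delta-2\delta q^2).
 \end{align*}
 As $\beta(1)=1$ and $\beta'(1)=1+\delta$, we can fix $q<1$ with $0<\beta(q)<q$.
 Then $N(r)/r$ is multiplied by at least $q/\beta(q)>1$ each time a large $r$ is replaced by $r/q$. This contradicts $N(r)=O(r)$.
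\end{proof}

\begin{proposition}\label{propUniq}
 Two strings $\omega$ and $\tilde\omega$ of length $l$ with the same Weyl function are equal.
\end{proposition}

\begin{proof}
 A tilde marks the objects that belong to $\tilde\omega$.
 By~\eqref{eqnM}, the strings share the set $\tau$ and the numbers $a_\mu$.
 Fix a point $x$ in $X=\supp(\omega)\cup\supp(\tilde\omega)\subseteq(0,l)$ and put $g=x(1-x/l)$.
 Setting $z=0$ in~\eqref{eqnGreen} gives Bessel's inequalities
 \begin{align}\label{eqnBessel}
  \sum_{\mu\in\tau}\frac{u_\mu(x)^2}{\mu} = g-\gamma(x)\leq g, \qquad \sum_{\mu\in\tau}\frac{\tilde u_\mu(x)^2}{\mu} = g-\tilde\gamma(x)\leq g,
 \end{align}
 at least one of which is an equality. Now define
 \begin{align*}
  A_1(z)=s(z,x)\tilde\psi(z,x), \quad A_2(z)=\tilde s(z,x)\psi(z,x), \quad K(z)=\sum_{\mu\in\tau}\frac{u_\mu(x)\tilde u_\mu(x)}{\mu-z}.
 \end{align*}
 By~\eqref{eqnWeyl} and~\eqref{eqnM}, all three functions have the principal part $a_\mu s(\mu,x)\tilde s(\mu,x)/(\mu-z)$ at $\mu\in\tau$.
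 Hence $E_1=A_1-K$ and $E_2=A_2-K$ are entire.

 For non-real $z=r\E^{\I t}$ we have $|\mu-z|\geq\mu|\sin t|$.
 By~\eqref{eqnGreen} and~\eqref{eqnBessel}, each of $s\psi$, $\tilde s\tilde\psi$ and $K$ is thus bounded in modulus by $g/|\sin t|$. By dominated convergence, they tend to $\gamma(x)$, $\tilde\gamma(x)$ and zero as $r\to\infty$.
 Moreover,
 \begin{align*}
  A_1A_2 = (s\psi)(\tilde s\tilde\psi), \qquad A_1-A_2 = s\tilde\theta-\tilde s\theta.
 \end{align*}
 The first identity shows that $\min(|A_1|,|A_2|)$ is at most $g/|\sin t|$ and, since $\gamma(x)\tilde\gamma(x)=0$, tends to zero as $r\to\infty$.
 This gives condition~(ii) of Lemma~\ref{lemTwo}.
 It also gives $|E_j|\leq|A_1-A_2|+2g/|\sin t|$, so that condition~(i) follows from the second identity and~\eqref{eqnOrder}.

 Hence $E_1$ or $E_2$ vanishes identically.
 As $A_1(0)=A_2(0)=g$, in either case $K(0)=g$, and~\eqref{eqnBessel} yields
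 \begin{align*}
  \sum_{\mu\in\tau}\frac{(u_\mu(x)-\tilde u_\mu(x))^2}{\mu} \leq 2g-2K(0) = 0.
 \end{align*}
 Thus $u_\mu-\tilde u_\mu$ vanishes on $X$. It also vanishes at $0$ and $l$ and is affine on each component of $(0,l)\setminus X$, so it is zero.
 The differential equation now gives $u_\mu\,\omega=u_\mu\,\tilde\omega$ for all $\mu\in\tau$.
 By the equality in~\eqref{eqnBessel}, the $u_\mu$ have no common zero in $X$, and so $\omega=\tilde\omega$.
\end{proof}

\section{Existence by approximation with Stieltjes strings}\label{secExist}

\begin{proposition}\label{propExist}
 Let $l>0$, let $\tau$ be a set of positive reals and let $a_\mu>0$ for $\mu\in\tau$.
 If $\sum_\mu 1/\mu$ and $\sum_\mu a_\mu/\mu^2$ are finite, then the function $m$ defined by~\eqref{eqnM} is the Weyl function of a string of length $l$.
\end{proposition}

\begin{proof}
 {\em Finite sets.}
 We construct a string of $n=|\tau|$ point masses by induction on $n$, starting with $\omega=0$.
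 For $n\geq1$ we have $m(\infty)=-1/\xi$ with $0<\xi<l$.
 The rational Herglotz--Nevanlinna function $m$ has degree $n$ and is negative on $(-\infty,0]$, so it has $n$ positive zeros $\nu_j$, and
 \begin{align*}
  -\frac1{m(z)}-\xi = \sum_{j=1}^n\frac{\beta_j}{\nu_j-z}, \qquad \beta_j>0.
 \end{align*}
 This function equals $l-\xi$ at the origin. It has $n-1$ positive zeros and a simple zero at infinity.
 Its negative reciprocal is therefore $bz+m_\ast(z)$, where $b>0$ and $m_\ast$ has the form~\eqref{eqnM} with length $l-\xi$ and $n-1$ poles.
 Place a string with Weyl function $m_\ast$ on $(\xi,l)$, the mass $b$ at $\xi$, and no mass on $(0,\xi)$.
 Then $\phi'/\phi=bz+m_\ast$ at $\xi-$, that is, $\phi/\phi'=1/m+\xi$ there.
 Since $\phi$ is affine on $(0,\xi)$, we get $\phi/\phi'=1/m$ at zero, as required.

 For this string, $\phi(\,\cdot\,,0)$ is a polynomial whose zeros are the simple poles of $m$, so it equals $\prod_\mu(1-z/\mu)$.
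 Comparing linear terms with~\eqref{eqnChi} gives $\int x(1-x/l)\,d\omega=\sum_\mu 1/\mu$.
 Parseval's identity and~\eqref{eqnCoeff} at $z=0$ give $\int(1-x/l)^2d\omega=\sum_\mu a_\mu/\mu^2$. Together,
 \begin{align}\label{eqnTrace}
  \int\Bigl(1-\frac xl\Bigr)d\omega(x) = \sum_{\mu\in\tau}\frac{a_\mu}{\mu^2}+\frac1l\sum_{\mu\in\tau}\frac1\mu.
 \end{align}

 {\em General sets.}
 Let $\omega_n$ be the string just constructed for $\tau\cap(0,n)$, with Weyl function $m_n$ and Weyl solution $\psi_n$.
 By~\eqref{eqnTrace} and Helly's theorem, a subsequence converges vaguely on $[0,l)$ to a measure $b\,\delta_0+\omega$, where $b\geq0$ and $\omega$ is a string of length $l$.

 Fix $z<0$. The iteration of~\eqref{eqnChi} shows that $\psi_n(z,\cdot\,)$ is positive, and hence convex.
 It falls from one to zero, so its slope lies between $m_n(z)$ and zero.
 Since $m_n(z)\to m(z)$, a further subsequence converges uniformly on $[0,l]$ to a function $f$ with $f(0)=1$ and $f(l)=0$.
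 The kernel $y\mapsto\max(x-y,0)$ is continuous with compact support in $[0,l)$, so we may pass to the limit in~\eqref{eqnVolterra}:
 \begin{align*}
  f(x) = 1+(m(z)-bz)x - z\int_{(0,x)}(x-y)f(y)\,d\omega(y), \quad x\in(0,l).
 \end{align*}
 Thus $f$ is the Weyl solution of $\omega$, and the Weyl function of $\omega$ equals $m(z)-bz$ for all $z<0$.
 By~\eqref{eqnM} it is negative there, whereas $m(z)=o(|z|)$ as $z\to-\infty$ by dominated convergence.
 Hence $b=0$, and the identity theorem completes the proof.
\end{proof}

\section{The inverse spectral problem on the graph}\label{secIP}

We can now prove Eckhardt's theorem \cite[Theorem~4.1]{Star}.
For a set $\mathcal F$ of edges, let $R(\mathcal F)$ be the class of matrices $(r_{ed})_{e,d\in\mathcal F}$ with positive entries such that $r_{ed}=r_{ee'}r_{e'd}$ for all $e$, $e'$, $d\in\mathcal F$.

\begin{theorem}\label{thmIP}
 Let $\sigma$ and $\sigma_e$, $e\in\edges$, be discrete sets of positive reals with
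 \begin{align*}
  \sum_{\lambda\in\sigma}\frac1\lambda<\infty, \qquad \sum_{\mu\in\sigma_e}\frac1\mu<\infty, \quad e\in\edges.
 \end{align*}
 Write $\edges_\lambda=\{e\in\edges \,|\, \lambda\in\sigma_e\}$. For $\lambda\in\sigma$, put $\kappa_\lambda=1$ if $\edges_\lambda$ is empty; otherwise put $\kappa_\lambda=|\edges_\lambda|-1$ and let a matrix $\Pi_\lambda\in R(\edges_\lambda)$ be given.
 Assume that $\kappa_\lambda\geq1$ for all $\lambda\in\sigma$ and that
 \begin{align*}
  Q(z) = \prod_{\lambda\in\sigma}\Bigl(1-\frac z\lambda\Bigr)^{-\kappa_\lambda}\prod_{e\in\edges}\prod_{\mu\in\sigma_e}\Bigl(1-\frac z\mu\Bigr)
 \end{align*}
 is a Herglotz--Nevanlinna function.
 Then there is exactly one $\omega\in\M(\G)$ such that $\sigma(S)=\sigma$, $\sigma(S_e)=\sigma_e$ for all $e\in\edges$, and $\Gamma_\lambda=\Pi_\lambda$ for all $\lambda\in\sigma$ with $\edges_\lambda\neq\emptyset$.
\end{theorem}

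\begin{proof}
 Let $\Sigma=\bigcup_e\sigma_e$. The Herglotz--Nevanlinna function $F=-1/(LQ)$ satisfies $F(0)=-1/L$.
 Its zeros are the points of $\sigma\setminus\Sigma$ and its poles are the points of $\Sigma$.
 The order of a pole $\mu$ is one if $\mu\in\sigma$, and $|\edges_\mu|$ otherwise.
 Since all poles are simple and all $\kappa_\lambda\geq1$, it follows that
 \begin{align}\label{eqnSigma}
  \sigma = \{\lambda \,|\, F(\lambda)=0\}\cup\{\lambda \,|\, |\edges_\lambda|\geq2\}.
 \end{align}
 Let $b$ and $\alpha_\mu$, $\mu\in\Sigma$, be the coefficients of $F$ in~\eqref{eqnHN}.
 For each $\mu\in\Sigma$ there are unique positive numbers $\alpha_{\mu,e}$, $e\in\edges_\mu$, with
 \begin{align}\label{eqnSplit}
  \sum_{e\in\edges_\mu}\alpha_{\mu,e}=\alpha_\mu \qquad\text{and, if }\mu\in\sigma,\qquad \frac{\alpha_{\mu,e}}{\alpha_{\mu,d}}=\Pi_{\mu,ed}.
 \end{align}
 Indeed, for $\mu\notin\sigma$ there is only one edge in $\edges_\mu$, and for $\mu\in\sigma$ one rescales any column of $\Pi_\mu$ to have sum $\alpha_\mu$.

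 {\em Existence.}
 Since $\alpha_{\mu,e}\leq\alpha_\mu$, Proposition~\ref{propExist} provides strings $\omega_e$ of length $l_e$ with
 \begin{align}\label{eqnTarget}
  m_e(z) = -\frac1{l_e}+\sum_{\mu\in\sigma_e}\frac{\alpha_{\mu,e}\,z}{\mu(\mu-z)}.
 \end{align}
 Together with $\omega(\{c\})=b$, they form a measure in $\M(\G)$ with $\sigma(S_e)=\sigma_e$ and $M=F$.
 Proposition~\ref{propData}, \eqref{eqnSigma} and~\eqref{eqnSplit} show that $\sigma(S)=\sigma$ and $\Gamma_\lambda=\Pi_\lambda$.

 {\em Uniqueness.}
 Let $\omega$ be any solution.
 By Proposition~\ref{propData}, $M$ has the same zeros and poles as $F$, all of them simple. So $M/F$ is entire, has no zeros and equals one at the origin.
 In particular, it is positive on the real axis.
 In the upper half-plane, $M$ and $F$ have arguments in $(0,\pi]$, so their quotient is never negative there, nor by symmetry in the lower half-plane.
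 An entire function that omits $(-\infty,0]$ is constant, and hence $M=F$.

 Comparing the expansions of $M$ and $F$ gives $\sum_{e\in\edges_\mu}a_{\mu,e}=\alpha_\mu$ and $\omega(\{c\})=b$.
 By Proposition~\ref{propData}, the numbers $a_{\mu,e}$ also have the ratios required in~\eqref{eqnSplit}, so $a_{\mu,e}=\alpha_{\mu,e}$.
 Thus each $m_e$ is given by~\eqref{eqnTarget}, and Proposition~\ref{propUniq} determines $\omega_e$.
\end{proof}

\end{document}
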